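\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Subadditive Fair Division: Tight MMS Guarantees\\ for Three Agent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to $n$ agents with monotone subadditive valuations, with fairness measured by the maximin share (MMS). No approximation better than $\frac12$ can be guaranteed in this setting. The ratio $\frac12$ is known to be attainable for at most four agents, and for any number of agents of two types, where agents of one type share a valuation. The best ratio known for general instances is $\frac18$.

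We settle the case of three types.
\begin{itemize}
\item \textbf{Three types:} A $\frac12$-MMS allocation exists for every number of agents, however they are distributed among three subadditive types. This ratio is optimal. The guarantee is new even for XOS and submodular valuations, where the allocation can be found in polynomial time once the MMS partitions are given.
\item \textbf{Four types:} The same ratio holds for four types whenever one of them has more than $\frac n2+1$ agents.
\end{itemize}

Our main tool is a tight sharing lemma. If each item lies in at most two of $N$ bundles, then every bundle can be trimmed, keeping half of its value, so that at most $N/2$ items remain in two bundles. We use it to build two nearly disjoint candidate allocations for two of the types, and show that one of them leaves enough for the third.
\end{abstract}

\section{Introduction}\label{sec:intro}

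When indivisible resources are divided among many recipients, the recipients often come in a few kinds. A hospital equips many wards of a few specialties, and a computing center serves many teams with a few kinds of workload. Their preferences are rarely additive, since one resource can substitute for another. Subadditive valuations allow arbitrary substitution: they require only that a union of two sets be worth no more than the sum of their values.

A standard fairness benchmark for indivisible items is the \emph{maximin share} (MMS) \cite{Budish}. It is the largest value $\mu$ such that an agent can split the items into $n$ parts, each worth at least $\mu$ to her. An allocation is $\alpha$-MMS if it gives every agent an $\alpha$ fraction of this value. Exact MMS allocations may fail to exist even for additive valuations \cite{KPW}. For subadditive valuations, a sequence of works has raised the guarantee from $\Omega(1/\log m)$, for $m$ items \cite{Ghodsi}, to $\frac18$ \cite{Eighth}. On the negative side, Ghodsi et al.\ \cite{Ghodsi} showed that one cannot go beyond $\frac12$. The following version of their bound uses only two valuations.

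\begin{example}\label{ex:half}
Let $n\ge2$ and arrange $2n$ items on a cycle. Color the edges of the cycle alternately red and blue. A red agent values a set $S$ at the largest number of items that $S$ contains from a single red edge, and a blue agent does the same with the blue edges. These valuations are maxima of additive functions (XOS), and hence subadditive. Every agent has maximin share $2$.

Suppose that agents of both colors are present. An agent has value above $1$ only if she receives both ends of an edge of her color. If all $n$ agents did so, their edges would form a perfect matching of the cycle that uses both colors. There is no such matching, so some agent gets at most half of her share. \qed
\end{example}

Christodoulou, Christoforidis, Mastrakoulis and Sgouritsa \cite{CCMS} matched this bound for at most four agents, and for any number of agents of two types. Their basic step is to show an agent a cut of the items. By subadditivity, each part of her MMS partition keeps half of its value on one side of the cut. A second cut of the same part may leave only a quarter, which makes it hard to separate one type from two others. This leads to the following question.

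\begin{tcolorbox}
\begin{center}
Can every agent be guaranteed half of her maximin share when arbitrarily many subadditive agents belong to more than two types?
\end{center}
\end{tcolorbox}

\paragraph{Our Contributions.}
We answer this question completely for three types: a $\frac12$-MMS allocation always exists (Theorem~\ref{thm:three}). There is no restriction on the number of agents, the sizes of the types, or the values of single items. By Example~\ref{ex:half}, the optimal ratio for three types is therefore exactly $\frac12$, for both subadditive and XOS valuations. We also obtain the ratio $\frac12$ for four types when one type has more than $\frac n2+1$ agents (Theorem~\ref{thm:four}). We do not resolve the question for an arbitrary number of types.

To our knowledge, the ratio $\frac12$ for three types was open even for submodular valuations. The general bounds known for every $n$ are $\frac{10}{27}$ for submodular \cite{BUF}, $\frac4{17}$ for XOS \cite{FG}, and $\frac18$ for subadditive valuations \cite{Eighth}. One can also combine the two-type theorem with Feige's rounding of multi-allocations \cite{Feige}. That rounding halves the values a second time, so the guarantee it yields is at most $\frac14$.

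Our proof rests on a sharing lemma (Lemma~\ref{lem:sharing}), which refines the picking-game argument of \cite{Feige}. Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:sharing} proves the sharing lemma. Sections~\ref{sec:balanced} and~\ref{sec:dominant} treat instances without and with a dominant type, and Section~\ref{sec:poly} gives the efficient implementation. All proofs are self-contained.

\paragraph{Other Related Work.}
We mention the two closest lines of research.

\medskip
\noindent\textit{MMS for subadditive valuations.}
Seddighin and Seddighin \cite{SS} obtained the ratio $\Omega(1/(\log\log n)^2)$ using multi-allocations, in which an item may be given to several agents. Feige \cite{Feige} improved the conversion from multi-allocations to allocations and reached $\Omega(1/\log\log n)$. Li and Sun \cite{LiSun} obtained $\Omega(1/\log^* n)$, and two recent papers gave the constants $\frac19$ \cite{Ninth} and $\frac18$ \cite{Eighth}. These results allow any number of types.

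\medskip
\noindent\textit{MMS for few agents or few types.}
The closest work is \cite{CCMS}, whose cut argument we use in Lemma~\ref{lem:block}. Our theorem contains their two-type theorem and their $\frac12$-MMS guarantee for three agents. It is incomparable with their four-agent theorem. For additive valuations, Garg and Shahkar \cite{GS} proved the ratios $\frac45$ for two types and $\frac{16}{21}$ for three types.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and we abbreviate $S\cup\{e\}$ to $S+e$.

\subsection{Problem Setting: Agents of Few Types}

Let $M$ be a finite set of items. A \emph{valuation} is a monotone function $v:2^M\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. It is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T\subseteq M$. It is \emph{XOS} if it is a maximum of nonnegative additive functions, and \emph{submodular} if $v(S\cup T)+v(S\cap T)\le v(S)+v(T)$ for all $S,T\subseteq M$. Submodular valuations are XOS, and XOS valuations are subadditive.

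\begin{definition}[Instance with $k$ types]
An instance with $k$ types consists of $M$, subadditive valuations $v_1,\dots,v_k$, and integers $n_1,\dots,n_k\ge0$. There are $n_i$ agents with valuation $v_i$, and $n=n_1+\dots+n_k\ge1$ agents in total.
\end{definition}

Since $n_i=0$ is allowed, a statement about $k$ types also covers fewer types.

\subsection{Fairness Notion: Maximin Share}

\begin{definition}[Maximin share]
The maximin share of type $i$ is
\[
\mu_i=\max_{(Z_1,\dots,Z_n)}\ \min_{j\in[n]}v_i(Z_j),
\]
where the maximum is over partitions of $M$ into $n$ possibly empty parts. An allocation is $\frac12$-MMS if, for every $i$, each agent of type $i$ receives value at least $\mu_i/2$.
\end{definition}

For each type we fix a partition attaining the maximum, and call its $n$ parts the \emph{MMS parts} of that type. The value $\mu_i$ depends on $n$, but not on how the agents are distributed among the types.

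\begin{definition}[Acceptable sets and packings]
A set $S$ is \emph{acceptable} to type $i$ if $v_i(S)\ge\mu_i/2$. An \emph{$(a_1,\dots,a_q)$-packing} is a list of pairwise disjoint sets that consists, for each $i\in[q]$, of $a_i$ sets assigned to type $i$ and acceptable to it.
\end{definition}

An $(n_1,\dots,n_k)$-packing gives a $\frac12$-MMS allocation, because leftover items can be handed out arbitrarily.

\begin{definition}[Blocking]
A set $U\subseteq M$ \emph{blocks} an MMS part $Z$ of type $i$ if $Z\setminus U$ is not acceptable to type $i$.
\end{definition}

\begin{lemma}\label{lem:block}
The following hold in every instance with $k$ types.
\begin{enumerate}[label=(\alph*)]
\item If $U$ and $U'$ both block an MMS part $Z$ of type $i$, then $Z\cap U\cap U'\ne\emptyset$.
\item Suppose that $U$ contains all sets of an $(n_1,\dots,n_{k-1})$-packing and blocks at most $n-n_k$ MMS parts of type $k$. Then a $\frac12$-MMS allocation exists.
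\end{enumerate}
\end{lemma}
\begin{proof}
If $Z\cap U\cap U'=\emptyset$, then $Z=(Z\setminus U)\cup(Z\setminus U')$. Hence $v_i(Z\setminus U)+v_i(Z\setminus U')\ge\mu_i$, and one of the two sets is acceptable. This proves (a). For (b), choose $n_k$ unblocked parts $Z$ and add the sets $Z\setminus U$ to the packing.
\end{proof}

\section{Technical Overview}\label{sec:overview}

Our main result is the following.

\begin{restatable}{theorem}{thmthree}\label{thm:three}
Every instance with three subadditive types has a $\frac12$-MMS allocation.
\end{restatable}

Name the types so that type $3$ has the most agents, and let $r=n_1+n_2$. By Lemma~\ref{lem:block}(b), it suffices to serve the $r$ agents of types $1$ and $2$ while blocking at most $r$ parts of type $3$. The difficulty is that a single acceptable set may block every part of type $3$, so we cannot control the damage one agent at a time. Instead we prepare several candidate packings that barely overlap. By Lemma~\ref{lem:block}(a), few parts can be blocked by more than one candidate.

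\subsection{Trimming Bundles with Few Shared Items}

To form several candidates, we need more acceptable sets than there are agents of types $1$ and $2$. We take one from each of their $2n$ MMS parts. These sets cannot always be disjoint, but we can bound their overlap exactly.

\begin{restatable}[Sharing lemma]{lemma}{lemsharing}\label{lem:sharing}
Let $B_1,\dots,B_N\subseteq M$ be bundles such that every item lies in at most two of them, and let $u_1,\dots,u_N$ be subadditive valuations. Then there are sets $W_j\subseteq B_j$ with $u_j(W_j)\ge\frac12u_j(B_j)$ for all $j\in[N]$, such that at most $N/2$ items lie in two of the sets $W_j$.
\end{restatable}

\noindent\textbf{Algorithm and Analysis Idea.}
Suppose that the owner of a bundle and a rival take its items in turns. If the owner moves first, she can secure half of its value. Feige \cite{Feige} links such games by treating the pick of one owner as the rival's move in the other bundle that contains the item. An owner may then have to move second, so his guarantee holds up to one item per owner.

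We let \emph{every} owner move first. This creates up to $N$ picks that await a response. Each response replaces one waiting pick by at most one new pick. An item becomes shared only when two opening picks coincide, or when a response takes an item that is itself waiting. In both cases two picks disappear, and this gives the bound $N/2$.

\subsection{Three Types without a Dominant Type}

The sharing lemma gives $n$ acceptable sets for each of types $1$ and $2$, with at most $n$ shared items in all. Suppose that $2r\ge n$. We keep $2n_1$ sets of type $1$ and $2n_2$ sets of type $2$. Each of the $2n-2r$ discarded sets can be chosen to remove a shared item, as long as one exists, so at most $2r-n$ shared items remain.

We divide the kept sets into two packings that meet only in these items. Together the two packings block at most $n+(2r-n)=2r$ parts of type $3$, counted with multiplicity. One of them therefore blocks at most $r$. This count is the reason we need the sharp bound $N/2$ in the sharing lemma.

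\subsection{Instances with a Dominant Type}

If $r$ is well below $n/2$, two candidates are too few, since each may block half of the parts. In this regime we can afford to remove all sharing. We place the resulting disjoint sets around a circle and use every arc of a suitable length as a candidate. The arcs that block a given part must pairwise intersect, and Katona's cycle argument \cite{Katona} shows that there are few of them.

This step works for any number of types, provided that enough disjoint acceptable sets are available. For four types, Theorem~\ref{thm:three} supplies them.

\begin{restatable}{theorem}{thmfour}\label{thm:four}
Every instance with four subadditive types, one of which has more than $\frac n2+1$ agents, has a $\frac12$-MMS allocation.
\end{restatable}

\section{Trimming Bundles with Few Shared Items}\label{sec:sharing}

In this section we prove the sharing lemma.

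\lemsharing*

\subsection{The Picking Game on One Bundle}

Fix a bundle $B$ and a subadditive valuation $u$. A \emph{position} is a pair $(K,L)$ of disjoint subsets of $B$, consisting of the items that the owner has \emph{kept} and those she has \emph{lost}. The items of $R=B\setminus(K\cup L)$ are \emph{free}. If $R=\emptyset$, define $F(K,L)=G(K,L)=u(K)$. Otherwise define
\[
F(K,L)=\max_{e\in R}G(K+e,L),\qquad G(K,L)=\min_{e\in R}F(K,L+e).
\]
These are the values of the game in which the owner and a rival take free items in turns, and the rival tries to minimize the owner's final value. The owner moves first in $F$ and second in $G$. We call $(K,L)$ \emph{safe} if $G(K,L)\ge\frac12u(B)$.

The next two statements are the usual strategy-stealing argument (see \cite{HJ}, and \cite{Feige} for subadditive valuations).

\begin{claim}\label{cl:gift}
If $e$ is free in $(K,L)$, then $F(K+e,L)\ge F(K,L)$ and $G(K+e,L)\ge G(K,L)$.
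\end{claim}
\begin{proof}
We use induction on $|R|$. If $R=\{e\}$, both left sides equal $u(K+e)$, and the claim follows from monotonicity. Let $|R|\ge2$. By induction,
\[
G(K+e,L)=\min_{f\in R\setminus\{e\}}F(K+e,L+f)\ge\min_{f\in R\setminus\{e\}}F(K,L+f)\ge G(K,L).
\]
For every $f\in R\setminus\{e\}$, induction also gives
\[
F(K+e,L)\ge G(K+e+f,L)\ge\max\{G(K+e,L),\,G(K+f,L)\}.
\]
Thus $F(K+e,L)\ge G(K+g,L)$ for every $g\in R$, and so $F(K+e,L)\ge F(K,L)$.
\end{proof}

\begin{lemma}\label{lem:safe}
Safe positions have the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item If $B\ne\emptyset$, then $(\{e\},\emptyset)$ is safe for some $e\in B$.
\item If $(K,L)$ is safe and $e$ is free, then $(K+e,L)$ is safe.
\item Let $(K,L)$ be safe and let $e$ be free. If $e$ is the only free item, then $(K,L+e)$ is safe. Otherwise $(K+f,L+e)$ is safe for some free item $f\ne e$.
\item If $(K,L)$ is safe and has no free item, then $u(K)\ge\frac12u(B)$.
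\end{enumerate}
\end{lemma}
\begin{proof}
Property (S2) follows from Claim~\ref{cl:gift}, and (S4) follows from the definition. For (S3), note that $F(K,L+e)\ge G(K,L)\ge\frac12u(B)$, and expand the definition of $F(K,L+e)$.

For (S1), let two players take the items of $B$ in turns. The second player has a strategy that holds the first player's set to value at most $F(\emptyset,\emptyset)$. The first player has a strategy that holds the second player's set to value at most $G(\emptyset,\emptyset)$. Here both values are measured by $u$. When these strategies are played against each other, the two sets partition $B$. Subadditivity gives
\[
F(\emptyset,\emptyset)+G(\emptyset,\emptyset)\ge u(B).
\]
Choose $e$ with $G(\{e\},\emptyset)=F(\emptyset,\emptyset)$. By Claim~\ref{cl:gift}, we also have $G(\{e\},\emptyset)\ge G(\emptyset,\emptyset)$. Hence $2G(\{e\},\emptyset)\ge u(B)$.
\end{proof}

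\subsection{Overview of the Algorithm}

We may assume that every $B_j$ is nonempty, since an empty bundle can receive $W_j=\emptyset$. Algorithm~\ref{alg:trim} maintains a position $(K_j,L_j)$ in the game of each pair $(B_j,u_j)$. An item of $B_j$ is \emph{free for $j$} if it is free in this position.

An item that lies in two bundles is \emph{pending} if it is kept by one of them and is still free for the other. It is \emph{shared} if it is kept by both. The algorithm first lets every bundle make its opening move. It then responds to pending items whenever there are any, and otherwise lets some bundle keep an extra item.

\begin{algorithm}[ht]
\caption{Trimming}\label{alg:trim}
\DontPrintSemicolon
\KwIn{Nonempty bundles $B_1,\dots,B_N$, with each item in at most two, and valuations $u_1,\dots,u_N$}
For each $j$, choose a safe position $(K_j,L_j)=(\{e_j\},\emptyset)$ by (S1)\tcp*{opening}
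\While{some item is free for some bundle}{
  \eIf{there is a pending item $e$}{
    Let $j$ be the bundle for which $e$ is free\;
    Add $e$ to $L_j$\tcp*{response step}
    If an item is still free for $j$, add to $K_j$ the item $f$ given by (S3)\;
  }{
    Choose $j$ and an item $e$ free for $j$, and add $e$ to $K_j$\tcp*{extra step}
  }
}
\Return $W_j=K_j$ for all $j\in[N]$\;
\end{algorithm}

\subsection{Analysis}

The algorithm maintains the following invariant.

\begin{tcolorbox}[colback=white,title=Invariant]
Every position $(K_j,L_j)$ is safe. Moreover, every item of $L_j$ is kept by the other bundle that contains it.
\end{tcolorbox}

The first statement follows from (S1)--(S3). The second holds because an item enters $L_j$ only while it is pending, and kept items are never released.

Let $t$ denote the current number of pending items and $s$ the current number of shared items.

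\begin{claim}\label{cl:response}
A response step increases neither $t$ nor $t+2s$. It changes $s$ only if $t\ge2$ before the step.
\end{claim}
\begin{proof}
The item $e$ stops being pending and does not become shared. If no item $f$ is taken, or if $f$ lies only in $B_j$, then $t$ drops by one and $s$ is unchanged.

Otherwise $f$ also lies in a second bundle $B_{j'}$. Before the step $f$ was free for $j$, so the invariant gives $f\notin L_{j'}$. Two cases remain.
\begin{itemize}
\item If $f$ was free for $j'$, it becomes pending. Both $t$ and $s$ are unchanged.
\item If $f\in K_{j'}$, then $f$ was a pending item different from $e$, and it becomes shared. Thus $t$ drops by two and $s$ rises by one.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{cl:extra}
An extra step leaves $s$ unchanged and ends with $t\le1$.
\end{claim}
\begin{proof}
Before the step $t=0$. The item $e$ is free for $j$ and is not pending, so no other bundle keeps it. Hence $e$ does not become shared. It is also the only item that can become pending.
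\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sharing}]
Each step reduces the number of pairs $(j,e)$ with $e$ free for $j$, so the algorithm terminates. At the end all positions are safe and have no free items. By (S4), $u_j(W_j)\ge\frac12u_j(B_j)$ for every $j$.

After the opening, $t+2s\le\sum_j|K_j|=N$. By Claim~\ref{cl:response}, we have $t+2s\le N$ until the first extra step, or until termination if there is no extra step. From the first extra step onward, Claims~\ref{cl:response} and~\ref{cl:extra} show that $t\le1$ at all times and that $s$ never changes. Hence $s\le N/2$ at termination.
\end{proof}

The bound is tight. If the bundles come in pairs, and both bundles of a pair consist of the same valuable item, then $N/2$ items must be shared.

\section{Three Types without a Dominant Type}\label{sec:balanced}

This section proves Theorem~\ref{thm:three} when the largest type has at most $\frac{n+1}2$ agents.

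\begin{lemma}\label{lem:balanced}
Consider an instance with three types in which $n_1,n_2\le n_3$, and let $r=n_1+n_2$. If $n\le2r+1$, then a $\frac12$-MMS allocation exists.
\end{lemma}

\subsection{Acceptable Sets for Two Types}

We first record what the sharing lemma gives for types $1$ and $2$. This statement holds for all type sizes, and we use it again in Section~\ref{sec:dominant}.

\begin{lemma}\label{lem:prune}
For all integers $0\le a,b\le n$, there are pairwise disjoint sets $X_1,\dots,X_a$ acceptable to type $1$, and pairwise disjoint sets $Y_1,\dots,Y_b$ acceptable to type $2$, such that
\[
\bigl|(X_1\cup\dots\cup X_a)\cap(Y_1\cup\dots\cup Y_b)\bigr|\le\max\{0,\,a+b-n\}.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sharing} to the $2n$ MMS parts of types $1$ and $2$, each with the valuation of its type. Every item lies in exactly two of these parts. We obtain $n$ pairwise disjoint acceptable sets for each type, and at most $n$ items are shared between the two lists.

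Now delete $n-a$ sets from the first list and $n-b$ sets from the second, one at a time. Whenever the current lists share an item, delete a set containing such an item. This is possible in either list, since a shared item belongs to a set of each. Every deletion lowers the number of shared items by at least one, unless that number is already zero. The final number is at most $\max\{0,\,n-(n-a)-(n-b)\}$.
\end{proof}

\subsection{Choosing between Two Candidates}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
Since $n_1,n_2\le n_3$, we have $2n_1\le n$ and $2n_2\le n$. Apply Lemma~\ref{lem:prune} with $a=2n_1$ and $b=2n_2$, and let $H$ be the set of items shared by the two lists. As $2r-n=n_1+n_2-n_3$, we have
\begin{equation}\label{eq:H}
|H|\le\max\{0,\,2r-n\}\le\min\{n_1,n_2\}.
\end{equation}

\noindent\textit{Building the candidates.}
The sets within each list are disjoint, so at most $|H|$ sets of each list meet $H$. By \eqref{eq:H}, we can split the $2n_1$ sets of type $1$ into two groups $\mathcal X,\mathcal X'$ of size $n_1$ such that no set of $\mathcal X'$ meets $H$. Likewise, we can split the $2n_2$ sets of type $2$ into two groups $\mathcal Y,\mathcal Y'$ of size $n_2$ such that no set of $\mathcal Y$ meets $H$.

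A set of type $1$ can meet a set of type $2$ only inside $H$. Therefore $(\mathcal X,\mathcal Y)$ and $(\mathcal X',\mathcal Y')$ are both $(n_1,n_2)$-packings. Let $U$ and $U'$ be the sets of items that they use. An item of $U\cap U'$ lies in two of the $2r$ sets, and these two must have different types. Hence $U\cap U'\subseteq H$.

\medskip
\noindent\textit{Counting blocked parts.}
Let $\beta$ and $\beta'$ be the numbers of MMS parts of type $3$ blocked by $U$ and by $U'$. By Lemma~\ref{lem:block}(a), a part blocked by both contains an item of $H$. The parts are disjoint, so there are at most $|H|$ such parts. Using \eqref{eq:H} and $n\le2r+1$, we get
\[
\beta+\beta'\le n+|H|\le\max\{n,\,2r\}\le2r+1.
\]
Thus one of the two candidates blocks at most $r=n-n_3$ parts, and Lemma~\ref{lem:block}(b) completes the proof.
\end{proof}

\section{Instances with a Dominant Type}\label{sec:dominant}

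We now let one type have at least $\frac n2+1$ agents. The next lemma holds for any number of types.

\subsection{Candidates from Arcs of a Circle}

\begin{lemma}\label{lem:circle}
Consider an instance with $k$ types. Let $r=n_1+\dots+n_{k-1}$, and suppose that $n\ge2r+2$. Put
\[
a_i=\left\lfloor\frac{n_i\,n}{r+1}\right\rfloor+1\qquad\text{for }i\in[k-1].
\]
If an $(a_1,\dots,a_{k-1})$-packing exists, then a $\frac12$-MMS allocation exists.
\end{lemma}
\begin{proof}
If $r=0$, give each agent an MMS part of type $k$. Assume that $r\ge1$, and let $\ell=\max_{i<k}n_i/a_i$. Since $a_i>n_in/(r+1)$, we have
\begin{equation}\label{eq:ell}
0<\ell<\frac{r+1}{n}\le\frac12.
\end{equation}

For each $i<k$, place the $a_i$ sets of type $i$ at equally spaced points of the circle $\mathbb R/\mathbb Z$. Sets of different types may occupy the same point. For $\theta\in\mathbb R/\mathbb Z$, let $U(\theta)$ be the union of the sets placed in the arc $[\theta,\theta+\ell)$. This arc has length at least $n_i/a_i$, so it holds at least $n_i$ sets of type $i$. Thus every $U(\theta)$ contains an $(n_1,\dots,n_{k-1})$-packing. Also, disjoint arcs give disjoint unions.

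Fix an MMS part $Z$ of type $k$, and let $\Theta$ be the set of all $\theta$ for which $U(\theta)$ blocks $Z$. This set is a finite union of intervals. We claim that its measure is at most $\ell$.

Suppose that $\Theta$ is nonempty, and rotate the circle so that $0\in\Theta$. By Lemma~\ref{lem:block}(a), any two arcs that start in $\Theta$ intersect. In particular, $\Theta\subseteq(-\ell,\ell)$. For each $x\in(0,\ell)$, the arcs $[x-\ell,x)$ and $[x,x+\ell)$ are disjoint because $2\ell\le1$. Hence $\Theta$ contains at most one of $x-\ell$ and $x$, and the claim follows.

For a uniformly random $\theta$, the expected number of parts of type $k$ blocked by $U(\theta)$ is therefore at most $\ell n$. By \eqref{eq:ell}, this is less than $r+1$. Some $U(\theta)$ blocks at most $r=n-n_k$ parts, and Lemma~\ref{lem:block}(b) applies.
\end{proof}

The number of sets required by Lemma~\ref{lem:circle} satisfies
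\begin{equation}\label{eq:sum}
\sum_{i<k}a_i\le\frac{rn}{r+1}+(k-1)=n-\frac{n}{r+1}+(k-1).
\end{equation}

\subsection{Proofs of the Main Theorems}

\thmthree*
\begin{proof}
Name the types so that $n_1,n_2\le n_3$, and let $r=n_1+n_2$. If $n\le2r+1$, apply Lemma~\ref{lem:balanced}.

Otherwise $n\ge2r+2$. Define $a_1,a_2$ as in Lemma~\ref{lem:circle}. By \eqref{eq:sum} with $k=3$, we have $a_1+a_2\le n$. Lemma~\ref{lem:prune} then gives two lists with no shared item, which form an $(a_1,a_2)$-packing. Now apply Lemma~\ref{lem:circle}.
\end{proof}

\thmfour*
\begin{proof}
Let $n_4>\frac n2+1$ and $r=n-n_4$. Then $n>2r+2$. Define $a_1,a_2,a_3$ as in Lemma~\ref{lem:circle}. By \eqref{eq:sum} with $k=4$, their sum is less than $n+1$, and hence at most $n$.

Consider the instance with valuations $v_1,v_2,v_3$ and type sizes $a_1$, $a_2$ and $n-a_1-a_2\ge a_3$. It has $n$ agents, so its maximin shares are again $\mu_1,\mu_2,\mu_3$. Theorem~\ref{thm:three} therefore provides an $(a_1,a_2,a_3)$-packing. Apply Lemma~\ref{lem:circle} to the original instance.
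\end{proof}

Example~\ref{ex:half} works for any positive numbers of red and blue agents. Hence the ratio $\frac12$ cannot be improved in either theorem.

\section{Efficient Implementation for XOS Valuations}\label{sec:poly}

For general subadditive valuations we have no efficient way to find safe moves. For XOS valuations, a greedy rule suffices. Every part $Z$ then has a \emph{supporting} function: a nonnegative additive function $w$ with $w(Z)=v(Z)$ and $w(S)\le v(S)$ for all $S\subseteq Z$. For submodular $v$, the marginal values along any ordering of $Z$ give such a function.

\begin{proposition}
Suppose that the valuations are XOS, and that we are given value oracles, the MMS parts, and a supporting function for each part. Then the allocations of Theorems~\ref{thm:three} and~\ref{thm:four} can be computed in time polynomial in $n$ and $|M|$.
\end{proposition}
\begin{proof}
Run Algorithm~\ref{alg:trim} with the supporting functions as valuations. Its analysis uses only (S1)--(S4), so any notion of safety with these properties will do.

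Fix a bundle $B$ with supporting function $w$. For $R\subseteq B$, list the weights of its items as $w_1\ge w_2\ge\cdots$. Let $\mathrm{odd}(R)$ and $\mathrm{even}(R)$ be the sums over the odd and the even indices. Call a position with free set $R$ safe if
\[
w(K)+\mathrm{even}(R)\ge\tfrac12w(B).
\]
Then (S4) is immediate. If $f$ is a heaviest item of a nonempty set $R$, then
\[
w(f)+\mathrm{even}(R\setminus\{f\})=\mathrm{odd}(R).
\]
Since $\mathrm{odd}(B)\ge\frac12w(B)$, a heaviest item satisfies (S1).

For any $e\in R$, the $i$th weight of $R\setminus\{e\}$ is at least the $(i+1)$st weight of $R$. Thus $\mathrm{odd}(R\setminus\{e\})\ge\mathrm{even}(R)$, and responding with a heaviest remaining item satisfies (S3).

For (S2), let $e$ have index $p$ in $R$. Keeping $e$ changes $w(K)+\mathrm{even}(R)$ by
\[
w_p+\sum_{i>p,\ i\text{ odd}}w_i-\sum_{i\ge p,\ i\text{ even}}w_i,
\]
which is nonnegative because the weights are nonincreasing.

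Algorithm~\ref{alg:trim} makes at most $2|M|$ steps, and the deletions and comparisons of Section~\ref{sec:balanced} take polynomial time. In Lemma~\ref{lem:circle}, we place at most $n$ sets on the circle. The contents of the arc change at most $2n$ times as it moves around, so we can test every candidate.
\end{proof}

The proofs never use that the given partitions are optimal. With arbitrary partitions into $n$ parts, every agent receives half the value of the worst part in the partition of her type.

\section{Discussion}

We have shown that $\frac12$ is the optimal MMS ratio for any number of subadditive agents of three types. The proof uses subadditivity on each MMS part only once. For two of the types it is used in the picking game, and for the third it is used to choose among the candidates.

The next case is four types with no dominant type. The two-candidate argument would then require twice as many acceptable sets for three types at once, and the sharing lemma does not apply when an item lies in three bundles. It also remains open whether the three-type allocation can be found with polynomially many value queries for general subadditive valuations, given the MMS parts. Finally, the main question is still whether $\frac12$-MMS allocations exist for an arbitrary number of types.

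\begin{thebibliography}{99}

\bibitem{BUF}
G.~Ben Uziahu and U.~Feige.
On fair allocation of indivisible goods to submodular agents.
arXiv preprint, 2023.

\bibitem{Budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{CCMS}
G.~Christodoulou, V.~Christoforidis, S.~Mastrakoulis, and A.~Sgouritsa.
Maximin share guarantees for few agents with subadditive valuations.
arXiv:2502.05141, 2025.

\bibitem{Ninth}
\emph{Constant-factor maximin share allocations over subadditive valuations}.
arXiv:2612.35816, 2026.

\bibitem{Eighth}
\emph{Constant-MMS allocations with subadditive valuations}.
arXiv:2612.31277, 2026.

\bibitem{Feige}
U.~Feige.
From multi-allocations to allocations, with subadditive valuations.
arXiv preprint, 2025.

\bibitem{FG}
U.~Feige and V.~Grinberg.
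Fair allocations with subadditive and XOS valuations.
In \emph{Proceedings of the ACM Conference on Economics and Computation}, 2025.

\bibitem{GS}
J.~Garg and P.~Shahkar.
Improved MMS approximations for few agent types.
arXiv:2503.02089, 2025.

\bibitem{Ghodsi}
M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami.
Fair allocation of indivisible goods: Beyond additive valuations.
\emph{Artificial Intelligence}, 303:103633, 2022. See also arXiv:1704.00222.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett.
Regularity and positional games.
\emph{Transactions of the American Mathematical Society}, 106:222--229, 1963.

\bibitem{Katona}
G.~O.~H. Katona.
A simple proof of the Erd\H{o}s--Chao Ko--Rado theorem.
\emph{Journal of Combinatorial Theory, Series B}, 13(2):183--184, 1972.

\bibitem{KPW}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
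\emph{Journal of the ACM}, 65(2), Article 8, 2018.

\bibitem{LiSun}
B.~Li and A.~Sun.
Toward constant-factor maximin share guarantees for subadditive valuations.
arXiv:2611.05073, 2026.

\bibitem{SS}
M.~Seddighin and S.~Seddighin.
Beating the logarithmic barrier for the subadditive maximin share problem.
arXiv:2506.05613, 2025.

\end{thebibliography}

\end{document}
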